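\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\St}{\operatorname{St}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{On the Peterson conjecture at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55S10; Secondary 55S05, 13A50}
\keywords{Steenrod reduced powers, polynomial algebra, Peterson hit problem}

\begin{abstract}
Let $p$ be an odd prime. We ask in which degrees $n$ the algebra
$P_k=\F_p[x_1,\ldots,x_k]$ needs generators as a module over the Steenrod
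algebra, and give a criterion in terms of expansions of $n+k$ in base $p$ whose
digits may exceed $p-1$. For $k\le4$ the criterion is necessary and sufficient
in every degree. For arbitrary $k$ it is necessary and sufficient unless two
adjacent base $p$ digits of $n+k$ are equal and lie between $1$ and $k-2$. In
the remaining degrees we obtain a necessary condition and a sufficient
condition, which differ only by a rounding, and we show that neither is exact.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{s1}

Fix an odd prime $p$. After degrees are halved, the mod $p$ cohomology of a
product of $k$ copies of $\mathbb CP^\infty$ is
$$P_k=\F_p[x_1,\ldots,x_k],\qquad \deg x_i=1.$$
The algebra $\cA$ generated by the reduced powers $\cP^j$ acts on $P_k$. The
action is determined by the fact that the total operation
$\cP=\sum_j\tau^j\cP^j$ is a ring homomorphism with $\cP x_i=x_i+\tau x_i^p$.
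Elements of $\cA^+P_k=\sum_{j>0}\cP^jP_k$ are said to be \emph{hit}, and
Peterson's hit problem concerns the quotient $QP_k=P_k/\cA^+P_k$.

Most work on the problem has been done at the prime $2$. There $QP_k$ was
computed by Peterson \cite{pe} for $k\le2$, by Kameko \cite{ka} for $k=3$ and
by Sum \cite{su} for $k=4$; see Walker and Wood \cite{ww} for a full account.
The computations of Kameko and Sum start from the following theorem,
conjectured by Peterson, which says which degrees have to be examined.

\begin{thm}[Wood \cite{wo}]\label{wood}
At the prime $2$, $(QP_k)_n\ne0$ if and only if $n+k$ has at most $k$ nonzero
binary digits.
\end{thm}

The literal analogue of this theorem is false at odd primes. Crossley
\cite{c1,c3} solved the hit problem for $k=2$ and found generators in some
degrees $n$ for which $n+2$ has three nonzero digits. For general $k$, vanishing
conditions in terms of digit sums were given by Chen and Shen \cite{cs} and by
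Crossley \cite{c2}, and generators in particular degrees by Meyer and Smith
\cite{ms} and by Hai \cite{hai}. To our knowledge, the set of degrees in which
$QP_k$ is nonzero has not been determined for any $k\ge3$.

We show that Theorem \ref{wood} has an odd-primary form, provided that a digit
is allowed to exceed $p-1$ by an amount which depends on the digits below it.

\begin{defn}\label{def}
An \emph{expansion} of an integer $N\ge0$ is a sequence $e=(e_0,e_1,\ldots)$ of
non-negative integers with $N=\sum_se_sp^s$. Its \emph{length} is the number of
its nonzero terms. Put
$$\sigma_s=(p-1)\sum_{t<s}e_tp^{t-s}.$$
The expansion is \emph{weak} if $e_s<\sigma_s+p$ for all $s$. An index $s$ is
\emph{critical} if $e_s>\sigma_s+p-1$. A weak expansion is \emph{strong} if
$e_{s-1}>\sigma_{s-1}$ for every critical $s$.
\end{defn}

Thus in a weak expansion $e_s\le p-1+\lceil\sigma_s\rceil$. In a strong one,
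$\sigma_s$ must be rounded down instead, unless $e_{s-1}>\sigma_{s-1}$. The
ordinary digits of $N$ form a strong expansion. Our main result is the
following.

\begin{thm}\label{main}
Let $k\ge1$, $n\ge0$ and $N=n+k$.

{\rm i)} If $N$ has a strong expansion of length at most $k$, then
$(QP_k)_n\ne0$.

{\rm ii)} If $(QP_k)_n\ne0$, then $N$ has a weak expansion of length at most
$k$.

{\rm iii)} Suppose that no two adjacent base $p$ digits of $N$ are both equal
to a number $c$ with $1\le c\le k-2$. Then $(QP_k)_n\ne0$ if and only if $N$
has a strong expansion of length at most $k$.
\end{thm}

For $k=2$ the hypothesis of iii) is empty, and we recover Crossley's degrees.
Up to four variables the hypothesis can be dropped.

\begin{thm}\label{four}
Let $k\le4$. For every odd prime $p$ and every $n\ge0$, $(QP_k)_n\ne0$ if and
only if $n+k$ has a strong expansion of length at most $k$.
\end{thm}

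Here are some strong expansions which are shorter than the ordinary one. The
letters $a,b,c$ stand for nonzero digits.

\begin{center}
\begin{tabular}{lllc}
$N$ in base $p$ & condition & strong expansion & length\\ \hline
$1\,b\,a$ & $a>b$ & $(a,\,p+b)$ & 2\\
$1\,c\,b\,a$ & $a>b$ & $(a,\,p+b,\,p+c-1)$ & 3\\
$2\,c\,b\,a$ & $a>b\ge c$ & $(a,\,p+b,\,2p+c-1)$ & 3\\
$1\,1\,2\,c\,b\,a$ & $a>b\ge c\ge2$ & $(a,\,p+b,\,2p+c-1,\,0,\,p+1)$ & 4
\end{tabular}
\end{center}

\medskip
These results stop short of a complete solution. For $k\ge5$ we do not decide
the degrees for which $n+k$ has a weak expansion of length at most $k$ but no
strong one, and we do not compute dimensions. The next proposition shows that
neither condition of Theorem \ref{main} is exact in general.

\begin{prop}\label{limits}
{\rm i)} The number $N=2+p+p^2+p^3+p^4$ has a weak expansion of length $3$, but
$(QP_3)_{N-3}=0$.

{\rm ii)} For $p\ge5$, the number $N=(p-1)+(p-2)p+p^2+p^3+\cdots+p^7$ has no
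strong expansion of length at most $6$, but $(QP_6)_{N-6}\ne0$.
\end{prop}

To prove vanishing, we filter an ideal of $P_k$ by iterated Singer
constructions (see Li and Singer \cite{ls}), and remove one digit at a time from
these modules by a descent modelled on Kameko's homomorphism \cite{ka}.
Generators of related modules have been studied by Giambalvo and Peterson
\cite{gp}, Inoue \cite{in}, and Hung and Powell \cite{hp}. To prove
non-vanishing, we sum a known class over translations of the variables, in the
spirit of the ring of lines of Crabb and Hubbuck \cite{ch}. Critical indices are
handled by a twisted form of the top class of $P_c$ modulo a Frobenius power of
the Dickson ideal. The untwisted class is known from Mitchell \cite{mit} and
Meyer and Smith \cite{ms}.

Section \ref{s2} collects what we need on modules and on digits. Theorem
\ref{main} is proved in Section \ref{s3}, Theorem \ref{four} in Section
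\ref{s4}, and Proposition \ref{limits} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\begin{nota}
By a \emph{module} we mean a graded $\F_p$-vector space with operators $\cP^j$
of degree $j(p-1)$, $j\ge0$, where $\cP^0=1$. No relations are assumed. The
suspension $\Sigma^a$ raises degrees by $a$. A \emph{primitive} of degree $n$ on
$M$ is a nonzero linear form, concentrated in degree $n$, which vanishes on
$\cP^jM$ for all $j>0$. We write $G(M)$ for the set of degrees of primitives on
$M$. So $(QP_k)_n\ne0$ if and only if $n\in G(P_k)$.

We say that $M$ is \emph{built from} a family of modules $M_i$ if it has a
finite filtration in which each successive quotient is a quotient of some $M_i$.
In that case $G(M)\subset\bigcup_iG(M_i)$.

We often use Lucas's congruence
$\binom{pa+a_0}{pl+l_0}\equiv\binom al\binom{a_0}{l_0}\pmod p$, where
$0\le a_0,l_0<p$. It holds for all integers $a$ and all $l\ge0$.
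\end{nota}

Kameko's map $\kappa:P_k\to P_k$ sends $(x_1\cdots x_k)^{p-1}y^p$ to $y$ for
each monomial $y$, and sends all other monomials to zero.

\begin{lem}\label{kam}
{\rm i)} Let $q$ be a power of $p$. If $\binom aj\not\equiv0\pmod p$ and $q$
divides $a+(p-1)j+1$, then $q$ divides $j$. In particular, for $1\le b\le p-1$,
the coefficient of $x_1^{bq-1}$ is a primitive on $P_1$.

{\rm ii)} We have $\kappa\cP^{pj}=\cP^j\kappa$, and $\kappa\cP^j=0$ if
$p\nmid j$.
\end{lem}

\begin{proof}
Suppose $q>1$. Then $j\equiv a+1\pmod p$, so Lucas's congruence forces
$a=pa'+p-1$ and $j=pj'$. Now $\binom aj\equiv\binom{a'}{j'}$ and
$a+(p-1)j+1=p(a'+(p-1)j'+1)$, and i) follows by induction on $q$. Since
$\cP^jx_1^a=\binom ajx_1^{a+(p-1)j}$, the same computation proves ii) for $k=1$.
The Cartan formula gives the general case.
\end{proof}

\begin{lem}[Milnor \cite{mil}]\label{milnor}
Let $\phi$ be a primitive of degree $n$ on $P_k$, and let
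$g(X)=\sum_i\xi_iX^{p^i}$ have coefficients in a commutative $\F_p$-algebra
$\Lambda$. Extend $\phi$ $\Lambda$-linearly. Then
$\phi\big(h(g(x_1),\ldots,g(x_k))\big)=\xi_0^n\,\phi(h)$ for all $h\in P_k$.
\end{lem}

Indeed, for homogeneous $h$, the coefficient of
$\xi_1^{r_1}\xi_2^{r_2}\cdots$ in $h(g(x_1),\ldots,g(x_k))$ is a power of
$\xi_0$ times the value on $h$ of the Milnor basis element
$\cP(r_1,r_2,\ldots)$.

\begin{lem}\label{mono}
If $n>0$ and $(QP_k)_n\ne0$, then $(QP_{k+1})_{n-1}\ne0$.
\end{lem}

\begin{proof}
Let $\phi$ be a primitive of degree $n$. Let $q$ be the largest power of $p$
such that the form $\phi'(h)=\phi(x_i^qh)$ is nonzero for some $i$. Since
$\cP(x_i^qh)=(x_i^q+\tau^qx_i^{pq})\cP h$, the form $\phi'$ is a primitive of
degree $n-q$. Tensor it with the coefficient of $x_{k+1}^{q-1}$.
\end{proof}

\begin{defn}
For a module $Y$ and an integer $B$, let $R_BY$ be the direct sum of copies of
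$Y$ indexed by the integers $\eps>B$. We write $[\eps,y]$ for $y$ in the copy
$\eps$, give it degree $\eps+p\deg y$, and set
\begin{equation}\label{R}
\cP^r[\eps,y]=\sum_{pj+l=r}\binom{\eps+(p-1)(\deg y-j)-1}{l}
[\eps+(p-1)l,\,\cP^jy].
\end{equation}
Put $M(B_1,\ldots,B_c)=R_{B_1}\cdots R_{B_c}\F_p$, where $\F_p$ lies in degree
$0$.
\end{defn}

The functor $R_B$ is a truncated Singer construction. It is exact, and
replacing $\eps$ by $\eps+(p-1)a$ gives an isomorphism
\begin{equation}\label{susp}
R_B\Sigma^aY\cong\Sigma^aR_{B+(p-1)a}Y.
\end{equation}
The module $M(B)$ has a basis of elements $[\eps]$, $\eps>B$, and
$\cP^l[\eps]=\binom{\eps-1}l[\eps+(p-1)l]$. So, for a power $q$ of $p$,
\begin{equation}\label{rank1}
\cP^q[q(b-p+1)]=b\,[qb]\quad\text{in $M(B)$, if } q(b-p+1)>B.
\end{equation}

\begin{nota}
Let $N=\sum_sN_sp^s>0$ with $0\le N_s<p$. Put
$$d_s=(p-1)\sum_{t<s}N_tp^{t-s}-N_s.$$
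Then $-(p-1)\le d_s<p-1$, $d_0=-N_0$, and
\begin{equation}\label{d}
d_s=d_{s-1}/p+N_{s-1}-N_s.
\end{equation}
If $d_s$ is an integer, then $p^s$ divides $N$ and $d_s=-N_s$. We call $s$ a
\emph{descent} if $d_s\ge0$. In particular, $s$ is a descent if $N_s=0$.

The \emph{carries} of an expansion $e$ of $N$ are the non-negative integers
$r_s=\sum_{t<s}(e_t-N_t)p^{t-s}$. They vanish for $s=0$ and for large $s$, and
\begin{equation}\label{carry}
\begin{gathered}
e_s=N_s+pr_{s+1}-r_s,\qquad \sigma_s=(p-1)r_s+N_s+d_s,\\
e_s-\sigma_s=p(r_{s+1}-r_s)-d_s.
\end{gathered}
\end{equation}
\end{nota}

\begin{defn}
Let $S$ be a finite set of non-negative integers. Put $\rho_s=0$ for large $s$
and, going downwards,
$$\rho_s=\begin{cases}
N_s+p\rho_{s+1},&\text{if } s\notin S,\\
\max(0,\rho_{s+1}-1),&\text{if $s\in S$ is a descent},\\
\rho_{s+1},&\text{otherwise.}\end{cases}$$
We call $S$ a \emph{cover} of $N$ if $\rho_0=0$. A \emph{run} of $S$ is a
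maximal interval $[s,t)\subset S$. It is \emph{active} if $\rho_t>0$. It is
\emph{bad} if it is active, $s\ge1$, $N_{s-1}=N_s\ne0$ and $d_{s-1}>0$.
\end{defn}

\begin{lem}\label{support}
If $e$ is an expansion of $N$ with $e_s\le\sigma_s+p$ for all $s$, then
$S=\{s:e_s\ne0\}$ is a cover of $N$, and $\rho_s\le r_s$ for all $s$.
\end{lem}

\begin{proof}
By \eqref{carry}, $r_{s+1}\le r_s+1$, with equality only at a descent, and
$r_s=N_s+pr_{s+1}$ for $s\notin S$. So $\rho_s\le r_s$ by downward induction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

The theorem rests on three propositions. Write $P_k^{[q]}$ for the ideal
$(x_1^q,\ldots,x_k^q)$.

\begin{prop}\label{exist}
Let $e$ be a strong expansion of $N$ of length $k$, with $e_s=0$ for $s>r$. Then
$P_k$ has a primitive of degree $N-k$ which vanishes on $P_k^{[p^{r+1}]}$.
\end{prop}

\begin{prop}\label{vanish}
Suppose $(QP_k)_{N-k}\ne0$. For $T$ large, $p^TN$ has an expansion $e$ of length
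$k$ with the following properties.

{\rm i)} $e_s\le\sigma_s+p$ for all $s$.

{\rm ii)} If $\sigma_s>0$ and exactly $c$ of the terms $e_t$ with $t\ge s$ are
nonzero, then
$$\sum_{t\ge s}e_tp^{t-s}\in G\big(M(B_1,\ldots,B_c)\big)$$
for some integers $\lfloor\sigma_s\rfloor+1\ge B_1\ge\cdots\ge B_c\ge0$.
\end{prop}

\begin{prop}\label{comb}
Suppose $N$ has a cover $S$ with at most $k$ elements. Then $N$ has a weak
expansion of length at most $k$. The expansion can be taken to be strong if $S$
has no bad run, or if $N$ satisfies the hypothesis of Theorem
\ref{main}{\rm(iii)}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Part i) follows from Proposition \ref{exist} and Lemma \ref{mono}. Suppose
$(QP_k)_n\ne0$. By Proposition \ref{vanish} and Lemma \ref{support}, $p^TN$ has
a cover with $k$ elements. By Proposition \ref{comb}, $p^TN$ has a weak
expansion of length at most $k$, and a strong one under the hypothesis of iii).
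The first nonzero term of a weak expansion is less than $p$, so its index is at
least $T$. Deleting the first $T$ terms gives an expansion of $N$ of the same
kind.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}\label{s31}

Let $U=\F_p[u_1,\ldots,u_c]$, and let $W$ be its space of linear forms. We recall
some facts due to Dickson \cite{di}. We have
$$f(X):=\prod_{w\in W}(X-w)=X^{p^c}+\sum_{i<c}D_iX^{p^i}.$$
The determinant $\Delta=\det(u_j^{p^i})_{0\le i<c,\,1\le j\le c}$ is a product
of linear forms $\ell$, one from each line of $W$, and $D_0=\pm\Delta^{p-1}$.
Hence $\cP\Delta=\lambda\Delta$, where $\lambda=\prod_\ell(1+\tau\ell^{p-1})$.
Moreover,
\begin{equation}\label{dickson}
\lambda\equiv1\mod (D_0,\ldots,D_{c-1}),\qquad
\Delta D_i\in(u_1^{p^c},\ldots,u_c^{p^c}).
\end{equation}
The first relation holds because $\prod_\ell(X^{p-1}-\ell^{p-1})=f(X)/X$. The
second is Cramer's rule for the equations $f(u_j)=0$.

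In the next three lemmas, $\phi$ is a primitive of degree $N'-m$ on $P_m$, with
$m\ge0$, which vanishes on $P_m^{[q]}$ for a power $q$ of $p$. We extend it
$U$-linearly and define
$$\mathrm{Tr}:P_m\otimes U\to U,\qquad
\mathrm{Tr}(h)=\sum_{w\in W^m}\phi\big(h(x_1+w_1,\ldots,x_m+w_m)\big).$$
This map is $U$-linear and commutes with the $\cP^j$.

\begin{lem}\label{trace}
The image of $\mathrm{Tr}$ is the ideal $D_0^{N'}U$, and $\mathrm{Tr}$ vanishes
on the multiples of each $f(x_j)^q$.
\end{lem}

\begin{proof}
The algebra $P_m\otimes U$ is spanned over $U$ by the products
$$h=x_1^{a_1}\cdots x_m^{a_m}\,h_0(f(x_1),\ldots,f(x_m)),
\qquad a_j<p^c,\quad h_0\in P_m.$$
Expanding $\sum_{w\in W}(Z-X-w)^{-1}=D_0/(f(Z)-f(X))$ in powers of $1/Z$, we see
that $\sum_w(X+w)^a$ is $0$ for $a<p^c-1$ and is $D_0$ for $a=p^c-1$. Since
$f(X+w)=f(X)$, we get $\mathrm{Tr}(h)=0$ unless every $a_j$ equals $p^c-1$. In
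that case Lemma \ref{milnor} gives
$\mathrm{Tr}(h)=D_0^m\,D_0^{N'-m}\phi(h_0)$. Both assertions follow.
\end{proof}

\begin{lem}\label{step}
Let $e$ be an integer with $1\le e\le p-1+(p-1)N'/q$. Then $P_{m+1}$ has a
primitive of degree $N'+eq-(m+1)$ which vanishes on $P_{m+1}^{[pq]}$.
\end{lem}

\begin{proof}
Take $c=1$ and $u=u_1$. For a function $\psi:\F_p^m\to\F_p$ and an integer $a$,
let $\phi_{\psi,a}(h)$ be the coefficient of $u^{aq-1}$ in
$$\sum_{v\in\F_p^m}\psi(v)\,\phi\big(h(x_1+v_1u,\ldots,x_m+v_mu)\big).$$
Since $(x_j+v_ju)^q=x_j^q+v_ju^q$, we have
\begin{equation}\label{lower}
\phi_{\psi,a}(u^qh)=\phi_{\psi,a-1}(h),\qquad
\phi_{\psi,a}(x_j^qh)=\phi_{v_j\psi,a-1}(h).
\end{equation}
So the spaces $Z_a=\{\psi:\phi_{\psi,a}=0\}$ satisfy $Z_a\subset Z_{a-1}$ and
$v_jZ_a\subset Z_{a-1}$. Because $(e-p+1)q\le(p-1)N'$, Lemma \ref{trace} shows
that the constant function $1$ lies in $Z_{e-p+1}$.

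Suppose that $Z_e=Z_{e-p+1}$. Then $Z_e=Z_{e-1}$, so $Z_e$ contains $1$ and is
closed under multiplication by the coordinates $v_j$. Hence it contains all
functions. But it does not contain the characteristic function of the origin,
since $e\ge1$. So we can choose $\psi\in Z_{e-p+1}\setminus Z_e$.

The form $\phi_{\psi,e}$ is nonzero. By Lemma \ref{kam}(i), for $j>0$ the form
$\phi_{\psi,e}\circ\cP^j$ is zero unless $q\mid j$. If $q\mid j$, it is a
multiple of $\phi_{\psi,e-(p-1)j/q}=0$. So $\phi_{\psi,e}$ is a primitive.
Finally, $\psi$ and $v_j^p\psi=v_j\psi$ lie in $Z_{e-p}$. By \eqref{lower},
$\phi_{\psi,e}$ vanishes on the multiples of $u^{pq}$ and of $x_j^{pq}$.
\end{proof}

\begin{lem}\label{block}
Let $e$ be an integer such that $\eps=eq-(p-1)N'$ satisfies $0<\eps\le(p-1)q$.
For $c\ge1$, put $N=N'+q\sum_{t=0}^{c-1}\big(e+t(p-1)\big)p^t$. Then $P_{m+c}$
has a primitive of degree $N-(m+c)$ which vanishes on $P_{m+c}^{[qp^c]}$.
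\end{lem}

\begin{proof}
Let $\gamma$ be the coefficient of $(u_1\cdots u_c)^{qp^c-1}$. It is a primitive
on $U$. It vanishes on the multiples of $u_j^{qp^c}$ and hence, by
\eqref{dickson}, on those of $\Delta^qD_i^q$. Put $b=pq-\eps\ge q$, and define a
linear form on the ideal $D_0^{N'}U$ by
$$\psi(D_0^{N'}h)=\gamma(\Delta^bh).$$
It is nonzero, because all exponents in $\Delta^b$ are at most
$bp^{c-1}<qp^c$. We have $(p-1)N'\equiv b\pmod q$, and $\lambda^q\equiv1$ modulo
the $D_i^q$. Therefore
$$\psi\big(\cP(D_0^{N'}h)\big)=\gamma\big(\lambda^{(p-1)N'}\Delta^b\cP h\big)
=\gamma\big(\lambda^b\Delta^b\cP h\big)=\gamma\big(\cP(\Delta^bh)\big)
=\psi(D_0^{N'}h).$$
By Lemma \ref{trace}, $\psi\circ\mathrm{Tr}$ is a primitive on $P_{m+c}$. Its
degree is
$$N'-m+c(qp^c-1)-(p-e)q\deg\Delta.$$
This equals $N-(m+c)$, since $\deg\Delta=\sum_{t<c}p^t$ and
$cp^c=\sum_{t<c}(p+t(p-1))p^t$. The primitive vanishes on the multiples of
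$u_j^{qp^c}$, $D_i^q$ and $f(x_j)^q$. So it also vanishes on those of
$x_j^{qp^c}=f(x_j)^q-\sum_iD_i^qx_j^{qp^i}$.
\end{proof}

We now prove Proposition \ref{exist} by induction on $k$, the case $k=0$ being
trivial. We may assume $e_r\ne0$. Note that setting all terms of a strong
expansion from some index on equal to zero gives a strong expansion. If $r$ is
not critical, apply Lemma \ref{step} with $N'=N-e_rp^r$ and $q=p^r$.

Suppose $r$ is critical, and let $j$ be the largest non-critical index below
$r$. It exists because $0$ is not critical. Put $\eps_s=p^s(e_s-\sigma_s)$, so
that $\eps_s-\eps_{s-1}=p^s(e_s-e_{s-1})$. For $j<s\le r$ we have
$$(p-1)p^s<\eps_s<p^{s+1},\qquad 0<\eps_{s-1}<p^s,$$
and hence $e_s=e_{s-1}+p-1$. Also $0<\eps_j\le(p-1)p^j$. Now apply Lemma
\ref{block} with $N'=\sum_{s<j}e_sp^s$, $q=p^j$, $e=e_j$ and $c=r-j+1$. \qed

\subsection{Proof of Proposition \ref{vanish}}

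Put $K=k^2p$.

\begin{lem}\label{start}
Suppose $(QP_k)_{N-k}\ne0$. For $T$ large, there are integers
$K\ge B_1\ge\cdots\ge B_k\ge0$ such that
$p^TN\in G\big(M(B_1,\ldots,B_k)\big)$.
\end{lem}

\begin{proof}
For $1\le j\le k$, write $u=x_j$ and let $\St:P_{j-1}\to P_j$ be the ring
homomorphism with $\St(x_i)=x_i^p-u^{p-1}x_i$. Put $a_j=jkp$, $H_0=1$ and
$H_j=u^{a_j}\St(H_{j-1})$. Since $H_j$ is a product of linear forms, the ideal
$I_j=H_jP_j$ is a submodule of $P_j$.

With $w=1+\tau u^{p-1}$, we have
$$\cP u=wu,\quad \cP x_i=wx_i+\tau\St(x_i),\quad
\cP\St(x_i)=w^{p-1}\St(x_i)+\tau^p\St(x_i)^p.$$
So, for homogeneous $y\in P_{j-1}$,
$$\cP\St(y)=\sum_i\tau^{pi}w^{(p-1)(\deg y-i)}\St(\cP^iy).$$
The ideal $I_j$ is the direct sum of the spaces $x^\alpha u^t\St(I_{j-1})$,
where $t\ge a_j$ and $x^\alpha$ runs over the monomials of $P_{j-1}$ with all
exponents less than $p$. The terms with $\deg x^\alpha$ at most a given number
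span a submodule. In the associated graded module, the assignment
$$x^\alpha u^t\St(y)\longmapsto
\big[\deg x^\alpha+t+1-(j-1)(p-1),\ \Sigma^{j-1}y\big]$$
turns the above formulas into \eqref{R}, for each fixed $\alpha$. Hence
$\Sigma^jI_j$ is built from the modules $R_B\Sigma^{j-1}I_{j-1}$ with
$a_j-(j-1)(p-1)\le B\le a_j$. These $B$ satisfy $a_{j-1}\le B\le a_j$. Since
$R_B$ is exact, $\Sigma^kI_k$ is built from modules $M(B_1,\ldots,B_k)$ as in
the statement.

Let $p^T>\deg H_k$. We can multiply $H_k$ by a monomial to obtain a homogeneous
$h\in I_k$ in which $(x_1\cdots x_k)^{p^T-1}$ occurs. Then $\kappa^T(h)$ is a
nonzero scalar, and $\kappa^T(hy^{p^T})=\kappa^T(h)y$. So $\kappa^T$ maps $I_k$
onto $P_k$. If $\phi$ is a primitive of degree $N-k$ on $P_k$, then by Lemma
\ref{kam}(ii), $\phi\kappa^T$ is a primitive of degree $p^TN-k$ on $I_k$.
\end{proof}

For a module $Y$, let $\overline Y$ be its quotient by the submodule generated
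by all $\cP^jY$ with $p\nmid j$. For an integer $e$, let $F_eY$ be the module
with $(F_eY)_m=\overline Y_{e+pm}$, on which $\cP^j$ acts as $\cP^{pj}$ does on
$\overline Y$. Clearly
\begin{equation}\label{descent}
e+pm\in G(Y)\iff m\in G(F_eY).
\end{equation}
We write $B*e=\lceil(B+(p-1)e)/p\rceil$. The following lemma is the key step.

\begin{lem}\label{key}
The module $F_eR_BY$ is built from $R_{B*e}F_eY$ and, if there is an integer
$e'\equiv e\pmod p$ with $B<e'<B+p$, the module $\Sigma^{(e'-e)/p}Y$.
\end{lem}

\begin{proof}
We compute in $\overline{R_BY}$. For $\eps\ge B+p$, \eqref{R} gives
$0=\cP^1[\eps-p+1,y]=(\eps-\deg y)[\eps,y]$. Thus
\begin{equation}\label{res}
[\eps,y]=0\quad\text{if }\eps\ge B+p\text{ and }\eps\not\equiv\deg y\pmod p.
\end{equation}
Also, for some scalars $c_i$,
\begin{equation}\label{tri}
\cP^{pj}[\eps,y]=[\eps,\cP^jy]+\sum_{i<j}c_i\,[\eps+p(p-1)(j-i),\,\cP^iy].
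\end{equation}
Let $Y_0$ be the space of $y$ such that $[\eps,y]=0$ for all $\eps\ge B+p$. By
\eqref{tri} and induction on $j$, it is a submodule of $Y$.

We claim that $\cP^jy\in Y_0$ if $p\nmid j$. Let $\eps\ge B+p$. By \eqref{res},
$[\eps,\cP^jy]=0$ unless $\eps\equiv\deg y-j$. In that case $[\eps,y]=0$, and
only the terms with $i\equiv j\pmod p$ survive in \eqref{tri}. So the claim
follows by induction on $j$.

For an integer $\eta$, the inequality $\eta>B*e$ is equivalent to
$p\eta-(p-1)e\ge B+p$. So there is a well-defined map
$$R_{B*e}F_eY\to F_eR_BY,\qquad[\eta,y]\mapsto[p\eta-(p-1)e,\,y],$$
and it preserves degrees. Let $y\in Y_{e+pm}$, and apply $\cP^{pr}$ to the image
of $[\eta,y]$. By the claim, only the terms of \eqref{R} with $j=pi$ survive.
For these $l=pl'$ with $pi+l'=r$, and the coefficient is
$$\binom{p\big(\eta+(p-1)(m-i)-1\big)+p-1}{pl'}
\equiv\binom{\eta+(p-1)(m-i)-1}{l'}.$$
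So the map is a homomorphism of modules. By \eqref{res}, its image is spanned by
all $[\eps,y]$ with $\eps\equiv e$ and $\eps\ge B+p$. Its cokernel is spanned by
the $[e',y]$, and by \eqref{tri} it is a quotient of $\Sigma^{(e'-e)/p}Y$.
\end{proof}

\begin{lem}\label{moves}
If $X\in G\big(M(B_1,\ldots,B_c)\big)$, then one of the following holds.

{\rm a)} $X/p\in G\big(M(B_1*0,\ldots,B_c*0)\big)$.

{\rm b)} For some $1\le m\le c$ and some integer $e$ with $B_m<e<B_m+p$,
$$(X-e)/p\in G\big(M(B_1*e,\ldots,B_{m-1}*e,B_{m+1},\ldots,B_c)\big).$$
\end{lem}

\begin{proof}
For $e\equiv X\pmod p$, \eqref{susp} gives
$R_{B*X}\Sigma^{(e-X)/p}\cong\Sigma^{(e-X)/p}R_{B*e}$. Using Lemma \ref{key} and
induction on $c$, we find that $F_XM(B_1,\ldots,B_c)$ is built from the
suspensions $\Sigma^{(e-X)/p}$ of the modules in b) with $e\equiv X$, together
with the suspension $\Sigma^{-X/p}$ of the module in a) if $p\mid X$. By
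\eqref{descent}, one of these has a primitive of degree $0$.
\end{proof}

We now prove Proposition \ref{vanish}. Take $T$ as in Lemma \ref{start}, with
$p^T\ge(3p)^kK$. Starting from $X_0=p^TN$, apply Lemma \ref{moves} repeatedly.
At step $s$, put $e_s=0$ in case a) and $e_s=e$ in case b), and let
$X_{s+1}=(X_s-e_s)/p$.

Each step preserves the inequalities $B_1\ge\cdots\ge B_c\ge0$, because in case
b) we have $B_i*e\ge B_m\ge B_{m+1}$ for $i\le m$. For the same reason, all the
new parameters are at most $B_1*e_s$. Since
$\sigma_{s+1}=(\sigma_s+(p-1)e_s)/p$, induction shows that at step $s$
\begin{equation}\label{bound}
B_1\le\lceil\sigma_s+Kp^{-s}\rceil,\qquad e_s\le B_1+p-1.
\end{equation}
The numbers $X_s$ are positive and decrease as long as $c>0$. So we reach $c=0$
and $X_s=0$, and $e$ is an expansion of $p^TN$ of length $k$.

Let $s_1<\cdots<s_k$ be the indices of its nonzero terms, and put
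$E_j=\sum_{s\le s_j}e_sp^s$ and $E_0=0$. By \eqref{bound},
$$E_j<pE_{j-1}+K+p^{s_j+1}.$$
Suppose that $p^{s_1}<K$. We show that $E_j<(3p)^jK$ for all $j$. This is clear
for $j=1$. If it holds for $j-1\ge1$, then $E_{j-1}$ is positive, less than
$p^T$, and divisible by $p^{\min(s_j,T)}$. So $p^{s_j}\le E_{j-1}$ and
$E_j<2pE_{j-1}+K<(3p)^jK$. For $j=k$ we get $p^TN<p^T$, a contradiction.

Hence $K\le p^{s_1}$. For $s\ge s_1$, $\sigma_s$ is an integer multiple of
$p^{s_1-s}$, so $\lceil\sigma_s+Kp^{-s}\rceil\le\lfloor\sigma_s\rfloor+1$. Both
parts of the proposition now follow from \eqref{bound}. \qed

\subsection{Proof of Proposition \ref{comb}}

We first improve the cover by two moves, each applied to an active run $[s,t)$.
The numbers attached to the new set are denoted by $\rho'_j$.

\medskip
\emph{Move 1. If $N_s=0$, replace $s$ by $t$.}

Let $D$ be the number of descents in $[s+1,t]$. Then
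$\rho'_s=p\max(0,\rho_{t+1}-D)$. Either $N_t\ge1$ or $t$ is a descent, so
$\rho_s\ge\max(0,p\rho_{t+1}-D)\ge\rho'_s$. Hence $\rho'_j\le\rho_j$ for all
$j\le s$, and the new set is a cover. The run which now starts at $s+1$ is not
bad, and no other run becomes bad.

\medskip
\emph{Move 2. If $s\ge1$, $N_{s-1}\ne0$ and $d_{s-1}<0$, replace the largest
element $a$ of $S$ below $s$ by $s-1$.}

The element $a$ exists because $\rho_{s-1}>0=\rho_0$. Put $L=s-1-a$,
$X=\sum_{j=0}^{L-1}N_{a+j}p^j$ and $Y=\sum_{j=0}^{L-1}N_{a+j+1}p^j$. Then
$$\rho'_a=X+p^L\rho_s,\qquad \rho_{a+1}=Y+p^L\rho_s>0,\qquad
p^Ld_{s-1}=d_a+p(X-Y),$$
the last relation by \eqref{d}. As $d_{s-1}<0$ and $d_a>-p$, we get $X\le Y$,
and $X<Y$ if $a$ is a descent. So $\rho'_j\le\rho_j$ for $j\le a$, and the new
set is a cover. The run which now starts at $s-1$ is not bad, since by \eqref{d}
a bad run starts at a descent. The run which contained $a$ was already active.
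So again no run becomes bad.

\medskip
Each move raises an element of $S$ to a position not above the top digit of $N$.
So after finitely many moves neither applies. We assume this from now on. Then
every active run $[s,t)$ has $N_s\ne0$, and so $d_j\ne0$ for all $j\ge s$. We
need two further facts.

\medskip
(A) \emph{An active run $[s,t)$ with $0<d_s<1$ is bad.} Indeed, $s\ge1$, and
\eqref{d} shows that $N_{s-1}$ is $N_s$ or $N_s+1$. So $N_{s-1}\ne0$ and
$d_{s-1}\ne0$. Since Move 2 does not apply, $d_{s-1}>0$. Now \eqref{d} gives
$N_{s-1}=N_s$.

\medskip
(B) \emph{If $[s,t)$ is bad, then $N_{s-1}\le k-2$.} We have
$\rho_{j+1}\le\rho_j+1$, with equality only if $j$ is a descent in an active
run. Let $s_0$ be the first element of the lowest active run. Then $\rho_j=0$
for $j\le s_0$. So $s_0=0$ or $N_{s_0-1}=0$, and by \eqref{d}, $s_0$ is not a
descent. As $\rho_{s-1}\ge N_{s-1}>0$, we have $s_0<s$. Therefore
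$N_{s-1}\le\rho_{s-1}\le|S\setminus\{s_0,s\}|\le k-2$.

\medskip
Now put $r_j=\rho_j$ for $j\notin S$. For $j$ in a run $[s,t)$, put
$$r_j=\min\big(\rho_t,\ \rho_s+\text{the number of descents in }[s,j)\big).$$
This formula gives $\rho_s$ at $j=s$ and $\rho_t$ at $j=t$. The numbers
$e_j=N_j+pr_{j+1}-r_j$ vanish off $S$ and are non-negative on $S$. So they form
an expansion of $N$ of length at most $k$, with carries $r_j$. We have
$r_{j+1}\le r_j+1$, with equality only at descents of active runs, where
$d_j>0$. By \eqref{carry}, the expansion is weak.

Under either of the additional hypotheses there is no bad run, by (B) in the
second case. Let $j$ be critical. By \eqref{carry}, $r_{j+1}=r_j+1$ and
$0<d_j<1$. By (A), $j$ is not the first element of its run. If $j-1$ is a
descent, then $r_j=r_{j-1}+1$ and $e_{j-1}-\sigma_{j-1}=p-d_{j-1}>0$. Otherwise
$r_j=r_{j-1}$ and $e_{j-1}-\sigma_{j-1}=-d_{j-1}>0$. So the expansion is
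strong. \qed

\section{Proof of Theorem \ref{four}}\label{s4}

We need one more fact about the modules $M(B_1,B_2)$.

\begin{lem}\label{rank2}
Let $2p-2\ge B_1\ge B_2\ge0$ and $X\equiv1\pmod p$. If
$pX\in G\big(M(B_1,B_2)\big)$, then $X$ has at most two nonzero digits.
\end{lem}

\begin{proof}
Otherwise $X=1+qb$, where $q\ge p$ is a power of $p$, $p\nmid b$ and $b>p$. Let
$\phi$ be a primitive of degree $pX$. The basis elements of this degree are the
$[p\alpha,[X-\alpha]]$. Let $\phi_\alpha$ be the value of $\phi$ on such an
element. By \eqref{res}, $\phi_\alpha=0$ unless $\alpha=2$ or
$\alpha\equiv1\pmod p$.

\emph{Step 1. We have $\phi_2=0$.} Apply $\cP^{pq}$ to $[2p,[q(b-p+1)-1]]$. This
element exists because $q(b-p+1)-1\ge2p-1>B_2$. In \eqref{R}, the term of index
$j\le q$ has $\alpha=2+(p-1)(q-j)$ and contains the factor
$\binom{q(b-p+1)-2}j$. If $j<q$, then $\phi_\alpha=0$ unless $j\equiv-1\pmod p$,
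and in that case the factor vanishes. The term $j=q$ gives $b\,\phi_2=0$.

\medskip
Now let $\alpha$ be maximal with $\phi_\alpha\ne0$. Then $\alpha\equiv1$, and we
write $X-\alpha=p\beta$. By \eqref{tri}, the form $y\mapsto\phi[p\alpha,y]$ is a
primitive of degree $p\beta$ on $M(B_2)$. By \eqref{rank1}, $p\beta\ne qb$, so
$\alpha\ge p+1$.

\emph{Step 2. We have $\beta=1$.} Apply $\cP^p$ to $[p(\alpha-p+1),[p\beta]]$.
Since $\phi_{\alpha-p+1}=0$, we get $(1-\beta)\phi_\alpha=0$. So
$\beta\equiv1\pmod p$, and \eqref{rank1} excludes $\beta\ge p+1$.

\emph{Step 3.} Put $\alpha'=\alpha-(p-1)q=q(b-p+1)+1-p\ge p+1$, and apply
$\cP^{pq}$ to $[p\alpha',[p]]$. Only the terms with $j\le p-1$ occur in
\eqref{R}. They involve $\phi_{\alpha-(p-1)j}$, which vanishes for $j\ne0$.
Hence
$$0=\binom{pq(b-p+1)-1}{pq}\phi_\alpha=b\,\phi_\alpha,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
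The condition is sufficient by Theorem \ref{main}(i). Suppose $(QP_k)_n\ne0$,
and let $e$ be the expansion of $N=p^T(n+k)$ given by Proposition \ref{vanish}.
As in the proof of Theorem \ref{main}, it suffices to find a cover of $N$ with
at most $k$ elements and no bad run.

Suppose that the support of $e$ has a bad run starting at $s$. The inequality
$e_t\le\sigma_t+p$ gives $\sigma_{t+1}\le\sigma_t+p-1$, while
$\sigma_{t+1}=\sigma_t/p$ if $e_t=0$. So, if $m\le3$ nonzero terms precede the
run, then \eqref{d} and \eqref{carry} give
\begin{equation}\label{badrun}
m(p-1)\ge\sigma_{s-1}=p\sigma_s=p(p-1)r_s+pN_s+d_{s-1}.
\end{equation}
Hence $m\ge2$ and $r_s=0$. Put $X=\sum_{t\ge s}e_tp^{t-s}$, so that
$X\equiv N_s\pmod p$. By Proposition \ref{vanish}(ii),
$$pX\in G\big(M(B_1,\ldots,B_c)\big),\qquad c=k-m\le2,\qquad
B_1\le\lfloor\sigma_{s-1}\rfloor+1<p(N_s+1).$$

Suppose $c=1$. Since the run is active, $r_{s+1}\ge\rho_{s+1}\ge1$, so
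$X=e_s\ge N_s+p$. Then $p(X-p+1)>B_1$, and \eqref{rank1} shows that $[pX]$ is
hit. This is a contradiction.

So $c=m=2$. By \eqref{badrun}, $N_s=1$ and $\sigma_{s-1}\le2p-2$. The positive
number $d_{s-1}$ is not an integer, so $\sigma_{s-1}<2p-2$ and $B_1\le2p-2$. By
Lemma \ref{rank2}, $X$ has at most two nonzero digits. Replace the terms $e_t$
with $t\ge s$ by the digits of $X$. The new expansion has length at most $4$ and
satisfies the hypothesis of Lemma \ref{support}. Its carries vanish from $s$ on,
so no run starting at or above $s$ is active. A run starting below $s$ is
preceded by at most one nonzero term, so it is not bad, by \eqref{badrun}. The
theorem is proved.
\end{proof}

\section{Proof of Proposition \ref{limits}}\label{s5}

\begin{lem}\label{nostrong}
Let $N=a+bp+p^2+\cdots+p^{k+1}$, where $p>a>b\ge1$ and $k\le p+1$. Then $N$ has
no strong expansion of length at most $k$.
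\end{lem}

\begin{proof}
By \eqref{d}, $d_0<0$, $d_s>0$ for $1\le s\le k+1$, and $d_s<1$ for
$3\le s\le k+1$. Suppose that a strong expansion has $e_t=e_{t'}=0$ with
$t<t'\le k+1$. By \eqref{carry}, $r_0=r_1=0$ and $r_t,r_{t'}\ge1$, so $t\ge2$.
If the carry increases at an index $s$ with $3\le s\le k+1$, then $s$ is
critical, so the carry also increases at $s-1$. It does not increase at $t$.
Hence $r_{t+1}\ge r_{t'}\ge1$ and $r_t\ge p+1$. But $r_t\le t-1\le k-1\le p$.
\end{proof}

The number in part i) has the weak expansion $(2,p+1,0,p+1)$. So part i) follows
from Lemma \ref{nostrong} and Theorem \ref{four}.

For part ii) it remains to construct a primitive on $P_6$. We use the notation
of Subsection \ref{s31} with $m=2$ and $c=4$. The expansion $(p-1,2p-2)$ of
$N'=2p^2-p-1$ is strong, so $P_2$ has a primitive $\phi$ of degree $N'-2$. We
have $(p-1)N'=p^3+b$, where $b=(p-3)p^2+1$. Put
$$J=\big(u_1^{(p-3)p^3},u_2^{p^3},u_3^{p^3},u_4^{p^3}\big),\qquad
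z=\big(u_1^{p-3}u_2u_3u_4\big)^{p^3-p^2}.$$

We claim that $D_i\in J+(z)$ for all $i$. If $g$ is the analogue of $f$ for the
three variables other than $u_j$, then $f(X)=g(X)^p-g(u_j)^{p-1}g(X)$. So the
exponent of $u_j$ in a monomial of $D_i$ is either $0$ or a sum of $p-1$ numbers
taken from $1,p,p^2,p^3$. If the monomial is not in $J$, this exponent is at
most $(p-1)p^2$ for $j\ge2$, and at most $(p-4)p^3+3p^2=(p-3)(p^3-p^2)$ for
$j=1$. So the monomial divides $z$. Since $\deg z=p^4-p^3\le\deg D_i$, it equals
$z$. This proves the claim.

Let $\gamma$ be the coefficient of $u_1^{(p-3)p^6-1}(u_2u_3u_4)^{p^6-1}$. By
Lemma \ref{kam}(i), it is a primitive on $U$. It vanishes on the ideal $J'$
generated by the $p^3$-th powers of the elements of $J$. Each monomial of
$\Delta^{(p-3)p^2}$ is divisible by a product of $p-3$ factors of the form
$u_j^{p^5}$. Hence $\Delta^bz^{p^3}\in J'$ and, by the claim,
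$\Delta^bD_i^{p^3}\in J'$ for all $i$.

Now set $\psi(D_0^{N'}h)=\gamma(\Delta^bh)$. This form is nonzero, because all
exponents in $\Delta^b$ are at most $bp^3<p^6$. Since
$(p-1)N'\equiv b\pmod{p^3}$, the computation in the proof of Lemma \ref{block}
shows that $\psi\circ\mathrm{Tr}$ is a primitive on $P_6$. Its degree is
$$N'+p^3\deg\Delta+p^7-6=N-6.$$
The proposition is proved. \qed

\end{document}
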